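\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{The Hamiltonization problem for L+R systems on $\SO(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Hamiltonization problem for L+R systems on $\SO(3)$. This class contains the Chaplygin ball reduced by translations, Fedorov's rigid body in a spherical support, and their versions with a Veselova constraint. First, we show that away from the rest states each of these systems is Hamiltonian, after a change of time, for an explicit Poisson bracket of rank four. No symmetry is required. Second, we show that rank six occurs only if one of the two inertia tensors is scalar. In all other cases the flow is not even topologically orbitally equivalent to a Hamiltonian flow on a symplectic manifold. In particular, this holds on $T^*\SO(3)$ for every Chaplygin ball whose moments of inertia are not all equal.
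\end{abstract}

\section{Introduction}

The free rigid body is Hamiltonian in two ways. One uses the canonical symplectic form on $T^*\SO(3)$. The other, defined away from the rest states, uses a Poisson bracket of rank four, whose leaves are the preimages of rays under the momentum map (the symplectic cross-sections of \cite{GS}). This paper shows that, for the classical nonholonomic deformations of the rigid body, the second structure survives and the first is destroyed.

A nonholonomic system is usually Hamiltonized only after reduction by symmetries, see e.g.\ \cite{BY}. Balseiro, Garcia, Tori and Zuccalli \cite{BGTZ} split the reduction into two steps. The first gives an almost symplectic system on a cotangent bundle. The second is a momentum map reduction by the remaining symmetry group. For the Chaplygin ball the first step leads to $T^*\SO(3)$, and after the second the system is Hamiltonian up to a change of time \cite{BM01}. This raises two questions.

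The first is whether the second step is necessary. Duistermaat \cite{D} observed that the ball, although integrable, does not arise as a Hamiltonian system. Ehlers, Koiller, Montgomery and Rios \cite{EKMR} showed that its almost symplectic form on $T^*\SO(3)$ has no conformal factor, see also \cite{HGN}. That leaves all other symplectic forms undecided. Indeed, the homogeneous ball fails the same test, although its rotational motion is a geodesic flow.

The second is what happens when no symmetry is left for the second step. This is the case for a general spherical support \cite{F} and for the ball rolling along a straight line \cite{VV}. Both have an invariant measure and enough first integrals. Borisov and Mamaev \cite{BM05} discuss such generalizations of the ball and leave open whether they are Hamiltonian after a change of time.

We answer both questions for the L+R systems on $\SO(3)$ \cite{FJ2,J}. Their inertia is the sum of a tensor $\II$ fixed in the body and a tensor $\Lambda$ fixed in space:
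$$
\dot g=\widehat\omega g,\qquad m=K\omega=\text{const},\qquad K=g\II g^{-1}+\Lambda,\qquad H=\tfrac12\ip m\omega .
$$

\smallskip
\noindent{\em A bracket of rank four.} Let $x>0$ solve $\ip m{(x+\Lambda)^{-1}m}=2H$. We replace the momentum map $m$ by $p=(x+\Lambda)^{-1/2}m$, and the Liouville form by
$$
\Theta=\frac{2H}{\sqrt{\det K}}\;\frac{\ip{(x+\Lambda)^{-1}m}{\theta}}{\ip{(x+\Lambda)^{-1}m}{\omega}},\qquad \widehat\theta=dg\,g^{-1}.
$$
Theorem~\ref{T:four} shows that $-d\Theta$ is symplectic on the preimage under $p$ of every ray. The flow of $H$ for this form is the nonholonomic flow in the time $dt/\sqrt{\det K}$. The same formula works in the presence of a Veselova constraint.

\smallskip
\noindent{\em The obstruction to rank six.} We consider families of stable periodic orbits surrounded by invariant tori. Theorem~\ref{T:obstruction} shows that, if a homeomorphism takes the orbits near such a family to those of a Hamiltonian flow, then the Floquet multipliers are locally constant on the levels of the Hamiltonian. We compute the multipliers of the steady rotations and find that no function can serve as this Hamiltonian unless $\II$ or $\Lambda$ is scalar (Theorems~\ref{T:local} and~\ref{T:main}). Nothing is assumed about the symplectic form or the change of time, and the Hamiltonian need not be the energy.

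\smallskip
The closest earlier work on the first point is that of Borisov, Kilin and Mamaev \cite{BKM}. They extended Chaplygin's transformation \cite{C} to the spherical support and used it to integrate the equations by quadratures. The rotation in Lemma~\ref{L:frame} is a version of that transformation. What we add is a choice of one-parameter families of tori along which the transformations fit together into a symplectomorphism. This gives a bracket that is also regular on the singular fibers. Hamiltonization near regular tori \cite{BBM} and brackets of rank two \cite{BiBM} are known in much greater generality. On the second point, topological obstructions have been sought in the monodromy of the torus fibration \cite{BKK}. Ours is instead an invariant of the foliation by orbits near a single periodic orbit.

Sec.~\ref{S:setup} fixes the setting and Sec.~\ref{S:four} constructs the bracket. Sec.~\ref{S:obstruction} proves the obstruction in any dimension, Sec.~\ref{S:six} applies it, and Sec.~\ref{S:examples} treats the classical examples.

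\section{L+R systems and Hamiltonization}\label{S:setup}

In this section we define the systems and the two notions of being Hamiltonian that we use. Smooth means $C^\infty$.

\subsection{The equations of motion}

For $v\in\R^3$, let $\widehat v$ be the operator $v\times\cdot$. For a symmetric operator $A$ and a subspace $\Pi$, let $A_\Pi$ be the {\it compression} of $A$ to $\Pi$, that is, $A|_\Pi$ followed by the orthogonal projection to $\Pi$. We identify scalars with multiples of the identity.

The data are:
\begin{itemize}\setlength\itemsep{-0.2em}
\item an inertia tensor $\II$, with eigenvalues $0<I_1\le I_2\le I_3<I_1+I_2$;
\item a subspace $\Pi\subset\R^3$ of dimension $d\in\{2,3\}$;
\item a positive semidefinite symmetric operator $\Lambda$ on $\Pi$.
\end{itemize}
The inequality $I_3<I_1+I_2$ holds for every body that is not planar. It is used only in Lemma~\ref{L:rho}.

For $g\in\SO(3)$, set $A=g\II g^{-1}$ and $K=A_\Pi+\Lambda$. The {\it L+R system} is the vector field $X$ on $P=\SO(3)\times(\Pi\setminus\{0\})$ given by
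\begin{equation}\label{Eq:X}
\dot g=\widehat\omega g,\qquad \dot m=0,\qquad\text{where }\omega=K^{-1}m\in\Pi .
\end{equation}
For $d=3$, $P$ is $T^*\SO(3)$ without the rest states, and $m$ is the canonical momentum map of the left action. For $d=2$, the condition $\omega\in\Pi$ is a Veselova constraint. The energy $H=\frac12\ip m\omega$ is conserved, because $\dot A=[\widehat\omega,A]$ and so $2\dot H=-\ip\omega{[\widehat\omega,A]\omega}=0$.

Let $\theta=(\theta_1,\theta_2,\theta_3)$ be the right-invariant 1-forms defined by $\widehat\theta=dg\,g^{-1}$. Then
\begin{equation}\label{Eq:structure}
\theta(X)=\omega,\qquad d\theta_3=\theta_1\wedge\theta_2,\qquad dA=[\widehat\theta,A].
\end{equation}

\subsection{Hamiltonization and orbital equivalence}

On a symplectic manifold or leaf, $X_F=\{\cdot,F\}$ is defined by ${\bf i}_{X_F}\Omega=dF$.

\begin{definition}
A {\it Hamiltonization of rank $2k$} of \eqref{Eq:X} is a Poisson bracket of constant rank $2k$ on $P$, together with a smooth function $f>0$, such that $fX=\{\cdot,H\}$.
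\end{definition}

\begin{definition}
A vector field is {\it topologically Hamiltonian} on an open set $U$ if there are a symplectic manifold $U'$, a smooth function $F$ on $U'$, and a homeomorphism $h:U\to U'$ that maps the orbits in $U$ onto the orbits of $X_F$. We call $F\circ h$ the {\it Hamiltonian}.
\end{definition}

For $d=3$, a Hamiltonization of rank six makes $X$ topologically Hamiltonian on $P$, with $h$ the identity.

\section{Hamiltonization of rank four}\label{S:four}

We first construct the leaves, then a family of model systems, and finally we identify each leaf with a model.

\subsection{The modified momentum map}

For $x>0$ we write $T=T(x)=x+\Lambda$, a positive definite operator on $\Pi$.

\begin{lemma}\label{L:x}
For each $(g,m)\in P$ there is a unique $x>0$ such that
\begin{equation}\label{Eq:x}
\ip m{T(x)^{-1}m}=2H .
\end{equation}
The function $x$ is an analytic first integral of $X$, and the vector $\mu:=T^{-1}m$ satisfies $\ip\mu\omega>0$.
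\end{lemma}

\begin{proof}
The left-hand side of \eqref{Eq:x} has negative derivative in $x$. Since $T(I_1)\le K\le T(I_3)$ and $2H=\ip m{K^{-1}m}$, there is a solution in $[I_1,I_3]$. It is therefore unique, and it is an analytic function of the first integrals $m$ and $H$.

Next, $\ip\mu{\Lambda\mu}=2H-x|\mu|^2$ and $\ip\omega{\Lambda\omega}=2H-\ip\omega{A\omega}$ are both less than $2H$. The Cauchy--Schwarz inequality for $\Lambda$ gives $\ip\mu{\Lambda\omega}<2H$. As $\ip{T\mu}\omega=2H$, we get $x\ip\mu\omega=2H-\ip\mu{\Lambda\omega}>0$.
\end{proof}

We define the {\it modified momentum map} $p:P\to\Pi\setminus\{0\}$ and its direction by
$$
p:=T(x)^{-1/2}m,\qquad \nu:=p/|p| .
$$
Both are conserved, and \eqref{Eq:x} says that $|p|^2=2H$.

\begin{proposition}\label{P:p}
The map $(g,m)\mapsto(g,p)$ is an analytic diffeomorphism of $P$. Hence $\nu$ is a fibration over the unit sphere of $\Pi$, with invariant fibers $L_\nu\simeq\SO(3)\times\R_{>0}$.
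\end{proposition}

\begin{proof}
Fix $(g,p)$. Its preimages are the points $(g,m(x))$, where $m(x)=T(x)^{1/2}p$ and $x$ is a zero of
$$
\psi(x)=\ip{m(x)}{K^{-1}m(x)}-|p|^2 .
$$
From $T(I_1)\le K\le T(I_3)$ we get $\psi(I_1)\le0\le\psi(I_3)$. Since $dm/dx=\frac12T^{-1}m$, Lemma~\ref{L:x} gives $d\psi/dx=\ip\mu\omega>0$ at every zero. So there is exactly one zero, and it depends analytically on $(g,p)$.
\end{proof}

\subsection{The model contact forms}

Let $W=\mathrm{span}\{e_1,\dots,e_{d-1}\}$ and let $c=\diag(c_1,\dots,c_{d-1})$, with $c_j\ge0$, act on $W$. Let $a$ be the orthogonal projection of $Ae_3$ to $W$. On $\SO(3)$ we define
\begin{equation}\label{Eq:model}
k=A_W+c,\qquad \Delta=\det k,\qquad \alpha_c=\Delta^{-1/2}\theta_3,\qquad x_c=A_{33}-\ip a{k^{-1}a}.
\end{equation}
The function $x_c$ is a Schur complement in a positive definite matrix, so $x_c>0$.

The next lemma is a form of the known Hamiltonizations of the Chaplygin ball with horizontal momentum \cite{BM01} ($d=3$) and of the Veselova system \cite{FJ1} ($d=2$). We include the short proof.

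\begin{lemma}\label{L:contact}
The form $\alpha_c$ is a contact form, and its Reeb field $Y_c$ is given by $\theta(Y_c)=\Delta^{1/2}(e_3-k^{-1}a)$.
\end{lemma}

\begin{proof}
Modulo $\theta_3$ we have $\theta\times e_j\equiv\beta_je_3$ for $j=1,2$, where $\beta_1=-\theta_2$ and $\beta_2=\theta_1$. By \eqref{Eq:structure}, $dk_{ij}\equiv-\beta_ia_j-a_i\beta_j$. Put $w=k^{-1}a$, with $w_2=0$ if $d=2$. Then $d\log\Delta=\tr(k^{-1}dk)\equiv-2(w_2\theta_1-w_1\theta_2)$, and hence
$$
d\alpha_c=\Delta^{-1/2}(\theta_1+w_1\theta_3)\wedge(\theta_2+w_2\theta_3).
$$
Both assertions follow.
\end{proof}

\subsection{The identification of the leaves with the models}

Fix a unit vector $\nu\in\Pi$. Let $c_1,\dots,c_{d-1}$ be the eigenvalues of the compression of $\Lambda$ to $\Pi\cap\nu^\perp$, with orthonormal eigenvectors $f_j$. If $d=2$, let $f_2$ be a unit normal to $\Pi$. Choose the signs so that $(f_1,f_2,\nu)$ is positively oriented. For $x>0$ put
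$$
u=T^{1/2}\nu,\qquad r_j=\frac{T^{1/2}f_j}{\sqrt{x+c_j}}\quad(j\le d-1),\qquad r_3=\frac{T^{-1/2}\nu}{|T^{-1/2}\nu|},
$$
and $r_2=f_2$ if $d=2$. Let $R(x)$ be the matrix with columns $r_1,r_2,r_3$.

The curve $u(x)$ is an orthogonal trajectory of the confocal quadrics $\ip u{T(x)^{-1}u}=1$. The following lemma expresses classical properties of such curves.

\begin{lemma}\label{L:frame}
The matrix $R(x)$ belongs to $\SO(3)$ and maps $W\oplus\R e_3$ onto $\Pi$. Moreover:
\begin{enumerate}\setlength\itemsep{-0.2em}
\item[$(i)$] $(\Lambda-uu^t)r_j=c_jr_j$ for $j\le d-1$, and $(\Lambda-uu^t)r_3=-xr_3$;
\item[$(ii)$] $\ip{dr_1/dx}{r_2}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i,j\le d-1$ we have $\ip{f_i}{Tf_j}=(x+c_j)\delta_{ij}$ and $\ip{f_j}\nu=0$. So the columns are orthonormal, and $r_1,\dots,r_{d-1},r_3$ span $\Pi$. As $x\to\infty$, $R(x)$ tends to $(f_1,f_2,\nu)$, so $\det R=1$.

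$(i)$ The operator $x+\Lambda-uu^t=T^{1/2}(1-\nu\nu^t)T^{1/2}$ annihilates $T^{-1/2}\nu$. It multiplies $T^{1/2}f_j$ by $x+c_j$, because $(1-\nu\nu^t)Tf_j=(x+c_j)f_j$.

$(ii)$ The vector $dr_1/dx$ is a combination of $T^{1/2}f_1$ and $T^{-1/2}f_1$. Both are orthogonal to $r_2$.
\end{proof}

\begin{theorem}\label{T:four}
Consider any L+R system \eqref{Eq:X}, with $d=2$ or $d=3$, and the analytic 1-form on $P$
\begin{equation}\label{Eq:Theta}
\Theta=\frac{2H}{\sqrt{\det K}}\,\frac{\ip\mu\theta}{\ip\mu\omega}.
\end{equation}
Then the restriction $\Omega_\nu$ of $-d\Theta$ to each $L_\nu$ is symplectic, and
$$
{\bf i}_{\sqrt{\det K}\,X}\,\Omega_\nu=dH|_{L_\nu}.
$$
Hence the manifolds $(L_\nu,\Omega_\nu)$ are the leaves of an analytic Hamiltonization of rank four, with $f=\sqrt{\det K}$.
\end{theorem}

\begin{proof}
Fix $\nu$. For $x>0$ and $g=R(x)g'$, Lemma~\ref{L:frame}$(i)$ shows that, on $W\oplus\R e_3$,
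\begin{equation}\label{Eq:block}
R^{-1}\big(K(g)-uu^t\big)R=\begin{pmatrix}k&a\\ a^t&A_{33}-x\end{pmatrix}.
\end{equation}
Here and in the rest of the proof, $k$, $a$, $A_{33}$ and $\Delta$ are evaluated at $g'$. Taking determinants,
\begin{equation}\label{Eq:det}
\det K\,\big(1-\ip u{K^{-1}u}\big)=\Delta\,\big(x_c(g')-x\big).
\end{equation}
By definition, $L_\nu$ consists of the points $(g,r\,u(x))$ with $r>0$ and $\ip u{K^{-1}u}=1$. At such a point $r^2=2H$, and $x$ is the function of Lemma~\ref{L:x}. By \eqref{Eq:det}, the map
\begin{equation}\label{Eq:chi}
\chi:L_\nu\to\SO(3)\times\R_{>0},\qquad \chi(g,m)=(g',r)=\big(R(x)^{-1}g,\sqrt{2H}\big),
\end{equation}
is therefore a diffeomorphism. Its inverse is $(g',r)\mapsto(R(x)g',r\,u(x))$ with $x=x_c(g')$.

We first compute $\chi_*X$. Since $x$ and $r$ are conserved, $g'$ moves with angular velocity $\omega'=R^{-1}\omega$. From $\omega=rK^{-1}u$ we get $(K-uu^t)\omega=0$, so \eqref{Eq:block} gives
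$$
\omega'=\omega'_3\,(e_3-k^{-1}a).
$$
As $r_3=\mu/|\mu|$, we have $\omega_3'=\ip\mu\omega/|\mu|>0$. For any invertible symmetric $K$,
$$
\adj(K-uu^t)=\det K\,\big[(1-\ip u{K^{-1}u})K^{-1}+(K^{-1}u)(K^{-1}u)^t\big].
$$
In our case this equals $r^{-2}\det K\;\omega\omega^t$. Comparing with the last diagonal cofactor of \eqref{Eq:block}, we obtain
\begin{equation}\label{Eq:speed}
\sqrt{\det K}\;\omega_3'=r\,\Delta^{1/2}.
\end{equation}
By Lemma~\ref{L:contact}, $\chi_*(\sqrt{\det K}\,X)=rY_c$.

Next we compute $\chi^*(r\alpha_c)$. We have $dg'\,g'^{-1}=R^{-1}\widehat\theta R-R^{-1}dR$. The $(2,1)$ entry of $R^{-1}dR$ vanishes by Lemma~\ref{L:frame}$(ii)$. Hence $\chi^*\theta_3=\ip{r_3}\theta=\ip\mu\theta/|\mu|$, and \eqref{Eq:speed} gives
$$
\chi^*(r\alpha_c)=\frac{r^2}{\sqrt{\det K}\,\omega'_3}\,\frac{\ip\mu\theta}{|\mu|}=\Theta|_{L_\nu}.
$$
The form $-d(r\alpha_c)$ is symplectic because $\alpha_c$ is a contact form. Its contraction with $rY_c$ is $r\,dr$, which corresponds to $dH$.

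Finally, the forms $\Omega_\nu$ are the restrictions of one analytic 2-form to the fibers of an analytic fibration. Their inverses thus define an analytic Poisson bracket of rank four.
\end{proof}

\begin{remark}
For $d=3$ and scalar $\Lambda$, the vectors $m$, $\mu$ and $p$ are parallel, and $\Theta$ is a constant multiple of the Liouville form $\ip m\theta$. We recover the cross-sections of the free rigid body.
\end{remark}

\section{A topological obstruction to Hamiltonization}\label{S:obstruction}

This section is independent of the previous ones. We prove that varying multipliers force a drift in a symplectic map, and then that a homeomorphism cannot hide this effect.

\subsection{Drift along a manifold of fixed points}

The mechanism of the next lemma is that of the gradient drift of a guiding center \cite{No}.

\begin{lemma}\label{L:drift}
Let $f$ be a smooth map that preserves a symplectic form $\Omega$ and fixes every point of a submanifold $N$ of codimension two. Suppose that at $q\in N$ the two eigenvalues of $df$ normal to $N$ are $\lambda^{\pm1}$, with $|\lambda|=1$, $\lambda^2\ne1$ and $\lambda^3\neq1$. Suppose also that the function $\tr df$ on $N$ has nonzero differential at $q$. Then $q$ has a neighborhood $U$ such that every forward orbit starting in $U\setminus N$ leaves $U$.
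\end{lemma}

\begin{proof}
Choose coordinates $(y,z)$ centered at $q$, with $z\in\C$, such that $N=\{z=0\}$ and $df(y,0)=\diag(1,\lambda(y))$. Here $\lambda=e^{i\varphi}$ and $d\varphi(0)\ne0$. Writing $O_j$ for $O(|z|^j)$,
$$
f(y,z)=\Big(y+\sum_{j+l=2}A_{jl}(y)z^j\bar z^l,\ \ \lambda(y)z+\sum_{j+l=2}B_{jl}(y)z^j\bar z^l\Big)+O_3 .
$$
We take as new coordinates
$$
y+\sum_{j+l=2,\ j\ne l}\frac{A_{jl}\,z^j\bar z^l}{1-\lambda^{j-l}},\qquad z+\sum_{j+l=2}\frac{B_{jl}\,z^j\bar z^l}{\lambda-\lambda^{j-l}} .
$$
The denominators do not vanish, by hypothesis. In these coordinates, with $V=A_{11}$,
\begin{equation}\label{Eq:nf}
f(y,z)=\big(y+|z|^2V(y),\ \lambda(y)z\big)+O_3 .
\end{equation}

We claim that $V(0)\ne0$. Along $N$, the $y$- and $z$-directions are $\Omega$-orthogonal, since $\lambda\ne1$. So on the $z$-directions $\Omega(\zeta,\zeta')=s(y)\,\mathrm{Im}(\bar\zeta\zeta')$, with $s\ne0$. Fix $y$, and let $\xi$ and $\zeta$ be constant vectors in the $y$- and $z$-directions. Then $\Omega_{(y,z)}(\xi,\zeta)=b(z,\zeta)+O_2$, for a real bilinear form $b$ on $\C$ that depends on $y$ and $\xi$. From \eqref{Eq:nf},
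$$
df(\xi)=\big(\xi,\ i\,d\varphi(\xi)\lambda z\big)+O_2,\qquad df(\zeta)=\big(2\,\mathrm{Re}(\bar z\zeta)V,\ \lambda\zeta\big)+O_2 .
$$
The terms linear in $z$ in the identity $f^*\Omega(\xi,\zeta)=\Omega(\xi,\zeta)$ give
$$
b(z,\zeta)-b(\lambda z,\lambda\zeta)=\big(2\,\Omega(\xi,V)-s\,d\varphi(\xi)\big)\,\mathrm{Re}(\bar z\zeta).
$$
The bilinear form on the left has zero trace, because multiplication by $\lambda$ is orthogonal. Hence $2\,\Omega(\xi,V)=s\,d\varphi(\xi)$ for all $\xi$, which proves the claim.

Take a linear form $\ell$ with $\ell(V(0))=2$. By \eqref{Eq:nf}, there are $C>0$ and a bounded neighborhood $U$, on which $C|z|^2\le\frac12$, such that orbits in $U$ satisfy
$$
\ell(y_{j+1})\ge\ell(y_j)+|z_j|^2,\qquad |z_{j+1}|^2\ge|z_j|^2(1-C|z_j|^2).
$$
Suppose that an orbit with $z_0\ne0$ stays in $U$. The first inequality gives $\sum|z_j|^2<\infty$. Then $\prod(1-C|z_j|^2)>0$, and the second gives $\inf|z_j|>0$, a contradiction.
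\end{proof}

\subsection{Elliptic families of periodic orbits}

\begin{definition}\label{Def:family}
Let $\gamma$ be a periodic orbit of a smooth vector field on a manifold of dimension $2n\ge6$. We say that $\gamma$ lies in an {\it integrable elliptic family} if it has a transversal section $\Sigma$ with the following properties. There are smooth coordinates $(y,z)\in B\times\{|z|<\varepsilon\}$ on $\Sigma$, where $B\subset\R^{2n-3}$ is an open ball and $z\in\C$, in which $\gamma$ passes through $(y_0,0)$ and the return map is
$$
f(y,z)=(y,f_y(z)),\qquad |f_y(z)|=|z|,\qquad df_y(0)=e^{2\pi i\vartheta(y)},
$$
for a smooth real function $\vartheta$.
\end{definition}

\begin{theorem}\label{T:obstruction}
Let $\gamma$ lie in an integrable elliptic family such that $\vartheta$ takes no integer value and is not constant on any nonempty open set. Suppose that the vector field is topologically Hamiltonian on a neighborhood of $\gamma$, with Hamiltonian $E$. Then, near $y_0$, the set $\{y: E(y,0)=E(y_0,0)\}$ is a topological manifold of dimension $2n-4$ on which $\vartheta$ is constant.
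\end{theorem}

For a smooth equivalence, the reason is the familiar one from noncommutative integrability \cite{Ne}: the Hamiltonian flows of the first integrals permute the periodic orbits. A homeomorphism does not preserve smooth first integrals, so we use Lemma~\ref{L:drift} instead. Step 2 below is an elementary case of the topological invariance of rotation numbers \cite{Na}, and Step 3 uses an argument of Shub and Sullivan \cite{SS}.

\begin{proof}
Write $E=F\circ h$. Let $f'$ be the return map of $X_F$ on a smooth section $\Sigma'$ of the periodic orbit $h(\gamma)$. The function $F|_{\Sigma'}$ is an $f'$-invariant submersion, and $f'$ is symplectic on its levels. We replace $F$ by $-F$ if necessary and shrink $B$, $\varepsilon$ and $\Sigma'$. Then $h$, followed by the projection along orbits, gives a homeomorphism $\psi:\Sigma\to\Sigma'$ with
$$
\psi\circ f=f'\circ\psi,\qquad F\circ\psi=E.
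$$
Write $f_y(z)=e^{2\pi i\delta(y,z)}z$, with $\delta$ continuous and $\delta(y,0)=\vartheta(y)$. Since $\vartheta\notin\Z$, we may assume that the fixed set of $f$ is $\{z=0\}$. The fixed set $N$ of $f'$ is then a topological manifold of dimension $2n-3$, which we identify with $B$ through $\psi$.

\smallskip
{\it Step 1: the multipliers of $f'$.} At each point of $N$, the rank of $df'-1$ is at most two. Otherwise $N$ would locally lie in a submanifold of dimension $2n-4$, contradicting invariance of domain. Since $\det df'=1$ on $N$, the eigenvalues of $df'$ are $1$, repeated $2n-3$ times, and a pair $\lambda^{\pm1}$. The function
$$
\tau:=\lambda+\lambda^{-1}=\tr df'-(2n-3)
$$
is continuous on $N$.

Where $\tau\ne2$, the rank is exactly two. There $N$ lies locally in a smooth submanifold of the same dimension, so $N$ is itself smooth, and $T\Sigma'=TN\oplus\mathrm{im}(df'-1)$. As $dF$ vanishes on the second summand, $F|_N$ is a submersion there.

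\smallskip
{\it Step 2: if $|\tau(y)|<2$, then $\tau(y)=2\cos2\pi\vartheta(y)$.} Let $q=\psi(y,0)$ and $\lambda(q)=e^{2\pi i\vartheta'}$. Choose smooth coordinates $(y',z')$ near $q$ such that $N=\{z'=0\}$ and $(z'\circ f')/z'$ tends to $\lambda(q)$ at $q$. Let $V$ be a small product of a ball and a disc around $(y,0)$, and let $V^*=V\setminus\{z=0\}$. This set is $f$-invariant and homotopy equivalent to a circle. On $V^*$ consider
$$
\sigma=z/|z|,\qquad \sigma'=(z'/|z'|)\circ\psi .
$$
The preimage under $\psi$ of a small $z'$-circle is a loop in $V^*$ on which $\sigma'$ has degree one. Hence $\sigma'=\sigma^{s}e^{2\pi iw}$, with $s=\pm1$ and $w:V^*\to\R$ continuous.

For $V$ small, $\sigma'\circ f=e^{2\pi i\delta'}\sigma'$, where $\delta'$ is continuous on $V^*$ and tends to $\vartheta'$ at $(y,0)$. The function $\delta'-s\delta-(w\circ f-w)$ is continuous and integer valued, so it is a constant $j$. Average it along an orbit in the circle $\{y\}\times\{|z|=r\}$. Since $w$ is bounded on this circle, the term $w\circ f-w$ contributes nothing in the limit. Letting $r\to0$ gives $\vartheta'-s\vartheta(y)=j$, as required.

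\smallskip
{\it Step 3: $\tau=2\cos2\pi\vartheta$ on all of $B$.} The open set $\{2\vartheta\notin\Z\}$ is dense, so it suffices to treat one of its components $B_1$. The subset of $B_1$ where $|\tau|<2$ is open. By Step 2 and continuity it is also closed in $B_1$. It remains to show that it is nonempty.

Take a path in $B_1$ whose endpoints have different values of $\vartheta$. Choose a fraction $j/l$ strictly between these values, with $l$ odd. At the points $(y,r)$ with $y$ on the path, $\sum_{i=0}^{l-1}\delta\circ f^i$ tends uniformly to $l\vartheta(y)$ as $r\to0^+$. So for each small $r>0$ this sum equals $j$ at some such point, which is then fixed by $f^l$ and not by $f$. By compactness, some $q\in B_1\subset N$ is a limit of points $q_k$ with $f'^l(q_k)=q_k\ne f'(q_k)$.

In a chart, put $v_k=f'(q_k)-q_k$ and $L=df'(q)$. Then
$$
0=\sum_{i=0}^{l-1}\big(f'^i(q_k+v_k)-f'^i(q_k)\big)=(1+L+\dots+L^{l-1})v_k+o(|v_k|).
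$$
Thus $1+L+\dots+L^{l-1}$ is singular, and $L$ has an eigenvalue $\lambda\ne1$ with $\lambda^l=1$. As $l$ is odd, $|\tau(q)|<2$.

\smallskip
{\it Step 4: conclusion.} By Step 3, $-2\le\tau<2$ on $N$. By Step 1, the set $N_0=N\cap\{F=E(y_0,0)\}$ is a smooth manifold of dimension $2n-4$. It has codimension two in the corresponding level of $F|_{\Sigma'}$.

Suppose that $d(\tau|_{N_0})\ne0$ somewhere. Then this also happens at a point $q$ where $\tau\notin\{-2,-1\}$, and Lemma~\ref{L:drift} applies at $q$. This is impossible, because $q$ has the arbitrarily small invariant neighborhoods $\psi(V)$. Hence $\tau$ is locally constant on $N_0$, and so is $\vartheta$.
\end{proof}

\section{Steady rotations and Hamiltonization of rank six}\label{S:six}

In this section $d=3$. We compute the multipliers of the stable steady rotations and apply Theorem~\ref{T:obstruction}.

\subsection{The multipliers}

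Assume that $\II$ is not scalar. Put $\iota=I_1$ if $I_1<I_2$, and $\iota=I_3$ otherwise. Thus $\iota$ is a simple eigenvalue, and it is the smallest or the largest. Let $e$ be a unit eigenvector for it, and let $\iota_1,\iota_2$ be the other two eigenvalues. In the coordinates $(g,p)$ of Prop.~\ref{P:p}, consider the circles
$$
\gamma_p=\big\{(g,p)\ :\ ge\text{ is a positive multiple of }(\iota+\Lambda)^{-1/2}p\big\}.
$$
Under \eqref{Eq:chi}, $\gamma_p$ corresponds to the circle $g'e=e_3$, on which $a=0$ and $x_c=\iota$. So $\gamma_p$ is a periodic orbit of $X$, a {\it steady rotation} about the axis $e$.

As before, $c_1,c_2$ are the eigenvalues of the compression of $\Lambda$ to $\nu^\perp$. We define
\begin{equation}\label{Eq:rho}
\rho(\nu)=\frac1{2\pi}\int_0^{2\pi}\sqrt{\frac{(\iota+c_1)(\iota+c_2)}{(s+c_1)(s+c_2)}}\;d\phi,\qquad\text{where}\quad\frac1{s-\iota}=\frac{\sin^2\phi}{\iota_1-\iota}+\frac{\cos^2\phi}{\iota_2-\iota}.
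\end{equation}
Note that $s=s(\phi)$ lies between $\iota_1$ and $\iota_2$.

\begin{proposition}\label{P:multipliers}
Each $\gamma_p$ lies in an integrable elliptic family, with $y=p$ and $\cos2\pi\vartheta(p)=\cos2\pi\rho(p/|p|)$.
\end{proposition}

\begin{proof}
Fix $p$ and work in the model \eqref{Eq:model}, dropping the primes. Near the circle $ge=e_3$ put
$$
G=(A_W-\iota)^{-1},\qquad C=(\iota+c)^{-1}=\diag(C_1,C_2),\qquad S=G+C,
$$
so that $k=G^{-1}+C^{-1}$. The matrix $G$ is definite. Let $\epsilon=\pm1$ be its sign.

On the circle, an infinitesimal rotation $\eta\in W$ changes $a$ by $-G^{-1}(\eta\times e_3)$. So $a$ is a transversal coordinate. From $\det(A-\iota)=0$ we get $A_{33}-\iota=\ip a{Ga}$. Setting $\xi=Ga$ and using $k^{-1}G^{-1}=CS^{-1}$, we find
\begin{equation}\label{Eq:Bott}
x_c-\iota=\ip a{(G-k^{-1})a}=\ip\xi{S^{-1}\xi}.
\end{equation}
The matrix $S$ is definite of sign $\epsilon$. This is clear for $\epsilon=1$. For $\epsilon=-1$ it follows from $\iota-\iota_i<\iota+c_j$.

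Thus, on a section transversal to the circles $\gamma_p$, the first integral $x$ has a nondegenerate extremum for each fixed $p$. The Morse lemma with parameters gives coordinates $(p,z)$ with $|x-\iota|=|z|^2$. The return map preserves $p$, $|z|$ and the orientation. So it has the form required in Def.~\ref{Def:family}, and it remains to find its eigenvalues.

Rescale time so that $\omega=e_3-k^{-1}a$. The orbit then has period $2\pi$. Let $J=\widehat{e_3}|_W$. Linearizing $\dot Ae_3=\omega\times Ae_3-A(\omega\times e_3)$ gives
$$
\dot a=Ja-G^{-1}Jk^{-1}a,\qquad \dot G=JG-GJ,\qquad\text{hence}\qquad \dot\xi=JG\eta,\quad \eta:=S^{-1}\xi .
$$
This linear system preserves \eqref{Eq:Bott}. We have $\epsilon\ip\xi{S^{-1}\xi}=\zeta_1^2+\zeta_2^2$, where
$$
\zeta_1=\frac{\xi_1}{\sqrt{|S_{11}|}},\qquad \zeta_2=\epsilon\,\eta_2\sqrt{\frac{\det S}{|S_{11}|}} .
$$
This change of variables is periodic in $t$, and $(\zeta_1,\zeta_2)$ rotates with some angular speed $\kappa(t)$.

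To find $\kappa$, evaluate $\dot\zeta_1=-\kappa\zeta_2$ on a vector with $\xi_1=0$. There $\eta_1=-G_{12}\eta_2/S_{11}$, so $\dot\xi_1=-(G\eta)_2=-Z\eta_2$, where $Z:=G_{22}-G_{12}^2/S_{11}$. Hence
$$
\kappa=\epsilon Z/\sqrt{\det S}.
$$

Let $s_j=(\iota_j-\iota)^{-1}+C_1$ be the eigenvalues of $G+C_1$. They have sign $\epsilon$. By the definition of $Z$,
\begin{equation}\label{Eq:Z}
Z+C_1=\frac{s_1s_2}{S_{11}},\qquad Z+C_2=\frac{\det S}{S_{11}} .
\end{equation}
Choose the origin of time so that $S_{11}=s_1\cos^2t+s_2\sin^2t$. Let $\phi$ be the argument of the vector $(\sqrt{|s_1|}\cos t,\sqrt{|s_2|}\sin t)$. Then
$$
\dot\phi=\frac{\sqrt{s_1s_2}}{|S_{11}|},\qquad s_1\sin^2\phi+s_2\cos^2\phi=\frac{s_1s_2}{S_{11}} .
$$
With \eqref{Eq:Z}, this gives $Z=1/(s(\phi)-\iota)$ and
$$
\frac\kappa{\dot\phi}=\frac{|Z|}{\sqrt{(Z+C_1)(Z+C_2)}}=\sqrt{\frac{(\iota+c_1)(\iota+c_2)}{(s+c_1)(s+c_2)}} .
$$
So the total angle over one period is $2\pi\rho(\nu)$.
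\end{proof}

Let $\Lambda_1\le\Lambda_2\le\Lambda_3$ be the eigenvalues of $\Lambda$. We call a vector {\it extremal} if it is an eigenvector for $\Lambda_1$ or $\Lambda_3$, and that eigenvalue is simple. Extremal vectors exist if and only if $\Lambda$ is not scalar.

\begin{lemma}\label{L:rho}
The function $\rho$ is analytic on $S^2$ and takes no integer value. If $\nu_0$ is an extremal unit vector, then $\rho(\nu)=\rho(\nu_0)$ only for $\nu=\pm\nu_0$.
\end{lemma}

\begin{proof}
Analyticity follows from $(s+c_1)(s+c_2)=\ip\nu{\adj(s+\Lambda)\nu}$. If $\iota=I_1$, then $s>\iota$ and $0<\rho<1$. Otherwise $s=I_1=I_2<\iota<2I_1$, and $1<\rho<2$.

The sign of $s-\iota$ does not depend on $\phi$. So \eqref{Eq:rho} is strictly monotone in $c_1$ and in $c_2$, in the same direction. By interlacing, we can order these so that $\Lambda_1\le c_1\le\Lambda_2\le c_2\le\Lambda_3$. Suppose that $\nu_0$ belongs to $\Lambda_1$. At $\nu_0$ we have $(c_1,c_2)=(\Lambda_2,\Lambda_3)$, so $\rho(\nu)=\rho(\nu_0)$ forces the same values at $\nu$. Then $\ip\nu{\Lambda\nu}=\tr\Lambda-c_1-c_2=\Lambda_1$, which gives $\nu=\pm\nu_0$. The case of $\Lambda_3$ is the same, with $(c_1,c_2)=(\Lambda_1,\Lambda_2)$.
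\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:local}
Let $d=3$, and suppose that neither $\II$ nor $\Lambda$ is scalar.
\begin{enumerate}\setlength\itemsep{-0.2em}
\item[$(i)$] For every $p$, there is no neighborhood of $\gamma_p$ on which $X$ is topologically Hamiltonian with Hamiltonian $H$.
\item[$(ii)$] If $p$ is extremal, there is no neighborhood of $\gamma_p$ on which $X$ is topologically Hamiltonian, with any Hamiltonian.
\end{enumerate}
\end{theorem}

\begin{proof}
By Prop.~\ref{P:multipliers}, $\vartheta$ is constant on a connected set if and only if $\rho(p/|p|)$ is. By Lemma~\ref{L:rho}, $\rho$ is analytic, nonconstant and never an integer. So the hypotheses of Theorem~\ref{T:obstruction} on $\vartheta$ hold, with $n=3$.

$(i)$ Since $H=\frac12|p|^2$, that theorem would make $\rho$ constant on an open subset of $S^2$, which is impossible.

$(ii)$ That theorem would give a topological surface through $p$ on which $\rho$ is constant. By Lemma~\ref{L:rho} the surface would lie in the line $\R p$, which is impossible.
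\end{proof}

\begin{theorem}\label{T:main}
For an L+R system with $d=3$, the following are equivalent:
\begin{enumerate}\setlength\itemsep{-0.2em}
\item[$(i)$] it has a Hamiltonization of rank six;
\item[$(ii)$] it is topologically Hamiltonian on $P$;
\item[$(iii)$] $\II$ or $\Lambda$ is scalar.
\end{enumerate}
For every other L+R system, with $d=2$ or $d=3$, the largest rank of a Hamiltonization is exactly four.
\end{theorem}

\begin{proof}
Clearly $(i)$ implies $(ii)$, and $(ii)$ implies $(iii)$ by Theorem~\ref{T:local}$(ii)$.

Assume $(iii)$. If $\Lambda$ is scalar, \eqref{Eq:X} is the free rigid body with inertia $\II+\Lambda$. If $\II$ is scalar, then $K$ is constant and $\omega$ is conserved. Put $\tilde m=\sqrt{2H}\,\omega/|\omega|$. The map $(g,m)\mapsto(g,\tilde m)$ is a diffeomorphism of $P$, and $H=\frac12|\tilde m|^2$. For the canonical form $-d\ip{\tilde m}\theta$, the flow of $H$ preserves $\tilde m$ and rotates $g$ with angular velocity $\tilde m$. Hence $X_H=(\sqrt{2H}/|\omega|)X$, which proves $(i)$.

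The last assertion follows from Theorem~\ref{T:four}, together with $\dim P=5$ when $d=2$.
\end{proof}

\begin{remark}
We do not exclude Poisson brackets of nonconstant rank that are nondegenerate on a dense set. However, Hamiltonian flows preserve the rank. So, under the hypotheses of Theorem~\ref{T:local}, every Poisson bracket with $fX=\{\cdot,H\}$ and $f>0$ degenerates along all the orbits $\gamma_p$.
\end{remark}

\section{Examples}\label{S:examples}

\subsection{Chaplygin ball}

Consider a balanced ball rolling without sliding on a horizontal plane, and let $D$ be its mass times the square of its radius. Reduction by translations, the first step in \cite[Sec.~6.3]{BGTZ}, gives \eqref{Eq:X} with $d=3$ and $\Lambda=\diag(D,D,0)$, see \cite{D}. Here $m$ is the angular momentum about the contact point, and $m_3$ is the gauge momentum used in the second step.

{\bf The bracket of rank four.} The function $x$ and the Casimirs $\nu$ are given by
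$$
\frac{m_1^2+m_2^2}{x+D}+\frac{m_3^2}x=2H,\qquad \nu=\frac1{\sqrt{2H}}\Big(\frac{m_1}{\sqrt{x+D}},\frac{m_2}{\sqrt{x+D}},\frac{m_3}{\sqrt x}\Big).
$$
The parameters of the leaf $L_\nu$ are $(c_1,c_2)=(D\nu_3^2,D)$.

{\bf The obstruction.} The vertical direction is extremal. Hence, {\it if its moments of inertia are not all equal, the Chaplygin ball on $T^*\SO(3)$ is not topologically Hamiltonian on any neighborhood of the vertical spin about the axis $e$.} For $I_1=I_2$, formula \eqref{Eq:rho} becomes
$$
\rho^2=\frac{(I_3+D)(I_3+D\nu_3^2)}{(I_1+D)(I_1+D\nu_3^2)} .
$$
The obstruction thus has a simple meaning. The number of wobbles per turn varies as one passes from a spinning ball ($\nu_3=1$) to a rolling ball ($\nu_3=0$).

{\bf Before the first step.} The full phase space without the rest states is $\R^2\times P$, with $(q_1,q_2)$ the contact point. It carries no translation-invariant symplectic form $\Omega$ for which the full vector field $X$ satisfies ${\bf i}_{fX}\Omega=dH$ with $f>0$.

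Indeed, $\beta={\bf i}_{\partial_{q_1}}\Omega$ would be closed and invariant, and it would vanish on $\partial_{q_1}$ and on $X$. Since $H^1(P;\R)=0$, we could write $\beta=b\,dq_2+d\varphi$, with $b$ constant and $\varphi\in C^\infty(P)$. Integrating over one turn of a steady rolling in the $q_2$-direction gives $b=0$. At a maximum of $\varphi$ on an energy level of $P$, the form $\beta$ is then a multiple of $dH$. So $\partial_{q_1}$ is a multiple of $X$ there, contradicting $\omega\ne0$.

\subsection{Rigid body in a spherical support}

A body with a spherical shell turns about its fixed center. It touches, without sliding, dynamically symmetric balls with fixed centers in the directions $\Gamma_1,\dots,\Gamma_N$ \cite{F}. Its motion is given by \eqref{Eq:X} with $d=3$ and
$$
\Lambda=\sum_{i=1}^ND_i\,(1-\Gamma_i\Gamma_i^t),\qquad D_i>0,\quad|\Gamma_i|=1,
$$
see \cite[Sec.~5]{J}. In general both $\II$ and $\Lambda$ have three distinct eigenvalues, and no rotational symmetry is left. Theorem~\ref{T:four} nevertheless Hamiltonizes the system, for any number and position of the balls. By Theorem~\ref{T:main}, the rank cannot be improved unless $\II$ or $\Lambda$ is scalar.

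\subsection{Chaplygin ball with a Veselova constraint}

Add to the Chaplygin ball the constraint $\ip\omega n=0$, where $n$ is any unit vector fixed in space \cite[Sec.~4]{BM05}. The new reaction torque is parallel to $n$, so the projection of the momentum to $\Pi=n^\perp$ is conserved. We obtain \eqref{Eq:X} with $d=2$, where $\Lambda$ is the compression of $\diag(D,D,0)$ to $\Pi$. Theorem~\ref{T:four} gives a Hamiltonization of maximal rank for every $n$.

For $n=e_1$ this is the ball rolling along a straight line \cite{VV}. In that case $x$ is determined by $m_2^2/(x+D)+m_3^2/x=2H$, the Casimir is the direction of $(\sqrt x\,m_2,\sqrt{x+D}\,m_3)$, and
$$
\Theta=\frac{2H}{\sqrt{(A_{22}+D)A_{33}-A_{23}^2}}\;\frac{x\,m_2\theta_2+(x+D)\,m_3\theta_3}{x\,m_2\omega_2+(x+D)\,m_3\omega_3}.
$$

\end{document}
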